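# Quantum Transition State Theory without Normal Forms: The Distribution of Transmission Eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the semiclassical distribution of the transmission eigenvalues of the exact S-matrix for a reaction that proceeds through a normally hyperbolic invariant manifold. The energy need not be close to that of a saddle, the manifold need only be $C^1$, and the dynamics on it may be resonant or chaotic. For $d$ degrees of freedom there are $O(\hbar^{2-d})$ partially open channels, and the cumulative reaction probability equals its Weyl approximation up to an error of the same order. If the periodic orbits on the manifold have measure zero, this error is $o(\hbar^{2-d})$ and the partially open channels have the universal density $dT/T(1-T)$. The prefactor is the Liouville integral of the normal Lyapunov exponent. In general the same density appears after a short energy average. Formulae for the shot noise, the entropy and the counting statistics of the reaction follow. The proof replaces the quantum normal form by a Weyl calculus adapted to the distance from the invariant manifold.

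## 1 Introduction

### 1.1 Transition state theory: classical dynamics

The phase space form of Wigner's transition state theory is built on a normally hyperbolic invariant manifold (NHIM), which represents the activated complex. Its stable and unstable manifolds separate reactive from nonreactive trajectories, and it bounds a dividing surface whose directional flux $f(E)$ determines the reaction rate. Waalkens, Schubert and Wiggins [1] describe this geometry and compute it from a Poincaré–Birkhoff normal form at a saddle-centre-$\cdots$-centre equilibrium.

The geometry is more robust than the normal form. A NHIM can persist far above the saddle energy. It then generally has only finite smoothness, and the motion on it need not be integrable.

### 1.2 Transition state theory: quantum dynamics

The quantum reaction is described by the transmission block $\mathsf t$ of the S-matrix. The eigenvalues $T_n\in[0,1]$ of $\mathsf t^*\mathsf t$ are the transmission eigenvalues, or eigenreaction probabilities [2]. Their sum is the cumulative reaction probability $N(E)$. The quantum normal form of [1] gives

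$$T_n=\frac1{1+e^{-2\pi I_n(E)/\hbar}},\qquad N(E)\approx N_{\rm Weyl}(E):=\frac{f(E)}{(2\pi\hbar)^{d-1}},\tag{1.1}$$

where the reaction actions $I_n(E)$ are fixed by quantising the bath modes. This is derived for the truncated normal form, so it requires nonresonant frequencies and an energy near the saddle. Its agreement with the full Hamiltonian is tested on examples.

The periodic orbit formula of Schubert, Waalkens, Goussev and Wiggins [3] also uses integrability. Creagh [4] allows a nonintegrable activated complex. His calculation is a formal one, for an analytic Hamiltonian in which a reaction action is conserved.

Rigorous connection formulae are known in one dimension [5]. In higher dimensions the rigorous theory of normally hyperbolic trapping has concentrated on resonances and resolvent estimates [6–10]. The semiclassical structure of the S-matrix for a cylindrical end is studied in [11]. These works do not give the distribution of the $T_n$.

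Here we prove that, for the full Hamiltonian,

$$\sum_n g(T_n)=g(1)N_{\rm Weyl}(E)+\frac{(2\pi\hbar)^{2-d}}{4\pi^2}\int_{\rm NHIM}\lambda\,d\mu\int_0^1\frac{g(T)-Tg(1)}{T(1-T)}\,dT+o(\hbar^{2-d}),\tag{1.2}$$

where $\lambda$ is the normal Lyapunov exponent and $\mu$ is the Liouville measure. The hypotheses are given in Theorem 1. They involve no equilibrium point, no conserved action and no regularity of the stable and unstable manifolds. For a separable barrier (1.2) is what one expects from (1.1). To our knowledge it has not been established for nonseparable systems.

The integral over $T$ is familiar from the Landau–Widom law for two noncommuting projections [12, 13] and its versions for Schrödinger operators [14, 15]. There it is multiplied by $\log(1/\hbar)$ and a boundary volume, whereas here the coefficient is dynamical. A different link between noise and Lyapunov exponents, for chaotic cavities, was found in [16].

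Several tools are borrowed. We use the flux operator formalism of [17], the radial estimates of Melrose (see [18, Appendix E]), the analysis at scale $\sqrt\hbar$ around the trapped set from [7, 8], limit operators [19], and the treatment of periodic orbits by Duistermaat and Guillemin [20].

Sec. 2 states the result. Sec. 3 sets up the calculus, Sec. 4 estimates the scattering states, and Sec. 5 proves a local Weyl law. These are combined in Sec. 6. Examples follow in Sec. 7, and two technical proofs are in the appendix.

## 2 Classical and Quantum Reaction Probabilities

We first describe the classical system, then the scattering problem, and then state the theorem.

### 2.1 Phase space structures

Let $d\ge2$. We write phase space points as $z=(x,y,\xi,\eta)$, with $x,\xi\in\mathbb R$ and $y,\eta\in\mathbb R^{d-1}$, and fix an energy $E$.

**(A)** The Hamiltonian $H$ is a real polynomial of degree two in the momenta. Its coefficients are bounded with all derivatives, and its quadratic part is uniformly positive definite. There are $x_0,\delta_0>0$ such that $H\ge E+4\delta_0$ for $|y|\ge x_0$, and
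$$H=\tfrac12\xi^2+v(x)+H_\pm(y,\eta)\qquad\text{for }\pm x\ge x_0 .$$
Here $xv'(x)<0$, and $v$ and its derivatives decay exponentially.

Reactants lie at $x=-\infty$ and products at $x=+\infty$. Let $\Phi^t$ be the flow and $\mathcal X=\{|H-E|<\delta_0\}$. A trajectory that leaves $|x|<x_0$ escapes and never returns. Let $\mathcal R_\pm$ and $\mathcal P_\pm$ be the open sets of points of $\mathcal X$ that tend to reactants and to products, respectively, as $t\to\pm\infty$.

Let $\theta_0(x)$ be a smooth step from $0$ for $x\le-x_0$ to $1$ for $x\ge x_0$. The flux from reactants to products is
$$f(E)=\int_{\mathcal R_-}\{\theta_0,H\}\,\delta(H-E)\,dz .\tag{2.1}$$
It equals the directional flux through any dividing surface that is free of recrossings.

**(B1)** The bounded trajectories with $|H-E|<3\delta_0$ fill a $C^1$ symplectic submanifold of codimension two. It meets $\{H=E\}$ and contains no equilibrium.

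Let $K$ be its compact part $|H-E|\le2\delta_0$. Then $K_E=K\cap\{H=E\}$ is the NHIM.

**(B2)** The symplectic normal bundle of $K$ has a continuous canonical frame $e^u,e^s$ with
$$d\Phi^te^u=e^{\tau_t}e^u,\qquad d\Phi^te^s=e^{-\tau_t}e^s,\qquad \tau_t(z)\ge ct-C\quad(t\ge0)$$
for some $c>0$.

Whitney's extension theorem [21, Ch. VI] provides $C^1$ functions $q,p$ that vanish on $K$ and whose differentials there are dual to $e^u,e^s$. They are smooth off $K$, and their derivatives of order $j$ are $O(\operatorname{dist}(z,K)^{1-j})$. On $K$ we have $\{q,p\}=1$.

**(B3)** For every $c>0$, a point of $\mathcal X\setminus K$ close enough to $K$ lies in $\mathcal P_+$ if $q\ge c|p|$, in $\mathcal R_+$ if $-q\ge c|p|$, in $\mathcal R_-$ if $p\ge c|q|$, and in $\mathcal P_-$ if $-p\ge c|q|$.

Conditions (B1) and (B2) are the normal hyperbolicity hypothesis of [8], in codimension two, with orientable bundles and with smoothness weakened to $C^1$. The normal rates need not dominate the rates along $K$. Condition (B3) says that the four branches connect to the channels as they do in the saddle plane of the normal form.

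Let $\mu$ be the Liouville measure of the symplectic manifold $K$ on its level set $K_E$. By Birkhoff's theorem $\lambda=\lim_{t\to\infty}\tau_t/t$ exists $\mu$-almost everywhere, and
$$\mathcal L(E):=\int_{K_E}\lambda\,d\mu=\int_{K_E}\tau_1\,d\mu>0 .$$
Part of the result uses one further condition.

**(C)** The periodic points in $K_E$ have $\mu$-measure zero.

### 2.2 Scattering states

Let $\hat H=\operatorname{Op}(H)$ be the Weyl quantisation, and put
$$\hat s=(\hat H-E)/\hbar,\qquad U(t)=e^{-it\hat s}.$$
The operators $\hat H_\pm$ have $O(\hbar^{1-d})$ eigenvalues $\epsilon_n<E$. Throughout, $\hbar$ is restricted to values for which $E$ is not a threshold, that is, not an eigenvalue of $\hat H_\pm$.

We call a solution $u$ bounded if $\|u(x,\cdot)\|_{L^2}$ is bounded in $x$. As $x\to+\infty$, its component in the $n$th mode behaves as
$$k_n^{-1/2}\big(\alpha_ne^{-ik_nx/\hbar}+\beta_ne^{ik_nx/\hbar}\big),\qquad k_n=\sqrt{2(E-\epsilon_n)} .$$
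This defines the incoming and outgoing amplitude vectors $\alpha_p,\beta_p$ of the product channel. The vectors $\alpha_r,\beta_r$ of the reactant channel are defined likewise.

We use the following standard consequences of the Fredholm alternative and Green's formula. Suppose that $E$ is not an eigenvalue of $\hat H$, which Proposition 1 shows for small $\hbar$. If $w$ has compact support in $x$, then $i\hat su=w$ has exactly one bounded solution with prescribed $\alpha=(\alpha_r,\alpha_p)$. Denote the solution with $\alpha=0$ by $\mathcal Gw$. The bounded solutions of $\hat su=0$ form a Hilbert space $\mathcal S$ with norm $|\alpha|=|\beta|$. For an orthonormal basis $u_j$ of $\mathcal S$,
$$\sum_j|u_j\rangle\langle u_j|=\mathcal G+\mathcal G^*=2\pi\hbar\,\delta(E-\hat H).\tag{2.2}$$

Let $\Pi_-$ and $\Pi_+$ be the orthogonal projections in $\mathcal S$ onto $\{\alpha_p=0\}$ and $\{\beta_r=0\}$. They select the states that come from reactants and the states that go to products. The transmission eigenvalues $T_n(E)$ are the eigenvalues of
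$$\hat T=\Pi_-\Pi_+\Pi_-$$
on the range of $\Pi_-$, and $N(E)=\operatorname{Tr}\hat T$.

### 2.3 The distribution of the transmission eigenvalues

**Theorem 1.** *Assume (A) and (B1)–(B3). Let $g$ be Riemann integrable on $[0,1]$, with $|g(T)-Tg(1)|\le C(T(1-T))^\gamma$ for some $\gamma>0$. Put*
$$\mathcal U(g)=\frac1{4\pi^2}\int_0^1\frac{g(T)-Tg(1)}{T(1-T)}\,dT .$$
*Then the following hold as $\hbar\to0$.*

*(a) $\sum_ng(T_n)=g(1)N_{\rm Weyl}(E)+O(\hbar^{2-d})$.*

*(b) If (C) holds, then*
$$\sum_ng(T_n)=g(1)N_{\rm Weyl}(E)+(2\pi\hbar)^{2-d}\mathcal L(E)\,\mathcal U(g)+o(\hbar^{2-d}).$$

*(c) Without (C), if $g(1)=0$ and $\omega\in C_c^\infty(\mathbb R)$ is a probability density, then*
$$\lim_{L\to\infty}\limsup_{\hbar\to0}\Big|(2\pi\hbar)^{d-2}\!\int\omega(\sigma)\sum_ng\big(T_n(E+L\hbar\sigma)\big)\,d\sigma-\mathcal L(E)\,\mathcal U(g)\Big|=0 .$$

## 3 Weyl Calculus near the Transition State

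We introduce symbols that vary on the scale of the distance to $K$. At distance $\sqrt\hbar$ their quantisations reduce to operators in the saddle plane. This reduction takes over the role of the normal form.

### 3.1 Symbols

Choose $\varrho$ comparable to $\min(1,\operatorname{dist}(z,K))$ and smooth off $K$, with $|\partial^\nu\varrho|\le C_\nu\varrho^{1-|\nu|}$ [21, Ch. VI]. We arrange that $\varrho=(q^2+p^2)^{1/2}$ near $K$ in $\mathcal X$, and that $\varrho=1$ outside a compact set.

Let $M$ be a smooth positive function that equals a large constant $M_0$ near $0$ and satisfies $M(s)=s$ for $s\ge2M_0$. Put
$$m=M(\varrho/\sqrt\hbar),\qquad r=\sqrt\hbar\,m .$$
The class $S^k$ consists of the $\hbar$-dependent symbols with $|\partial^\nu a|\le C_\nu m^kr^{-|\nu|}$.

An operator is *negligible* if it is $O(\hbar^\infty)$ in every Schatten (quasi-)norm $\|\cdot\|_\gamma$, $\gamma>0$. It suffices that its operator norm is $O(\hbar^\infty)$ and its Schatten norms are polynomially bounded. Let $\Psi^k$ consist of the operators $\operatorname{Op}(a)$, modulo negligible ones, for which $a\in S^k$ is constant outside a fixed compact set. We write $\Psi_c^k$ if $a$ is supported in a fixed compact subset of $\mathcal X$.

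Since $r$ is uniformly Lipschitz and $r\ge\sqrt\hbar$, the metric $|dz|^2/r^2$ is slowly varying and temperate, uniformly in $\hbar$. Hörmander's Weyl calculus [22, §§18.4–18.6] therefore applies. It gives $\Psi^k\Psi^l\subset\Psi^{k+l}$, with a gain of $m^{-2}$ in each term of the Moyal expansion, and $\Psi^0$ is bounded on $L^2$.

If one factor has a smooth $\hbar$-independent symbol, each term gains $\hbar/r=\sqrt\hbar/m$. Hence the Moyal and Poisson brackets of $H$ with $a\in S^k$ differ by an element of $\sqrt\hbar\,S^{k-3}$. Composition with $\Phi^t$ preserves $S^k$, because $K$ is invariant. Solving the Heisenberg equation by iteration then gives Egorov's theorem for bounded times:
$$U(-t)\operatorname{Op}(a)U(t)-\operatorname{Op}(a\circ\Phi^t)\in\sqrt\hbar\,\Psi^{k-3}.\tag{3.1}$$

For large $M_0$ the operator $\Lambda=\operatorname{Op}(m)$ is invertible, since $\Lambda\operatorname{Op}(1/m)=1+O(M_0^{-2})$. A parametrix and Beals's theorem [23, Ch. 8] give $\Lambda^k\in\Psi^k$ for all integers $k$. We use the norms
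$$|u|_k=\|\Lambda^ku\| .$$
Both $U(t)$ and the quantisations of symbols in $C_b^\infty$ are bounded in these norms. Since $\|\Lambda\|=O(\hbar^{-1/2})$, any error $O(\hbar^\infty)\|u\|$ is dominated by $|u|_{-N}$.

The usual square root construction shows the following. If the symbol of $B\in\Psi^0$ has modulus at most $\frac14+O(1/m)$, then
$$\|Bu\|\le\tfrac12\|u\|+C_N|u|_{-N}\qquad\text{for all }N.\tag{3.2}$$

### 3.2 Wave front sets

Replace each point of $K\cap\mathcal X$ by the circle of directions $(Q,P)$ of the vector $(q,p)$. This gives a locally compact space $\tilde{\mathcal X}$, whose added points we call boundary points. Because $q$ and $p$ are $C^1$,
$$(q,p)\circ\Phi^t=(e^{\tau_t}q,\,e^{-\tau_t}p)+o(\varrho)\tag{3.3}$$
for bounded $t$. So the flow extends continuously to $\tilde{\mathcal X}$.

We add the boundary points with $Q>0$, $Q<0$, $P>0$ and $P<0$ to $\mathcal P_+$, $\mathcal R_+$, $\mathcal R_-$ and $\mathcal P_-$, respectively. By (B3) these sets remain open. The closed invariant sets
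$$W^s=\tilde{\mathcal X}\setminus(\mathcal R_+\cup\mathcal P_+),\qquad W^u=\tilde{\mathcal X}\setminus(\mathcal R_-\cup\mathcal P_-)$$
are disjoint. Their boundary points over $K_E$ form the sets $\mathcal K^s=\{Q=0\}$ and $\mathcal K^u=\{P=0\}$.

**Lemma 1.** *Let $\Omega,\Omega'\subset\tilde{\mathcal X}$ be compact, with $\Omega\cap W^s=\emptyset$ and $\Omega'\cap W^u=\emptyset$. Then $\Phi^t\Omega\cap\Omega'=\emptyset$ for all large $t$.*

*Proof.* Otherwise there are trajectory segments from $\Omega$ to $\Omega'$ whose durations tend to infinity. They stay in a fixed compact set. A limit of their initial points has a bounded future, so it is a boundary point with $Q\ne0$. Likewise, a limit of their end points is a boundary point with $P\ne0$.

Every limit of points on the segments thus has a bounded trajectory, so the segments approach $K$ uniformly. By (3.3) and (B2), the direction of $(q,p)$ is then driven arbitrarily close to $P=0$ along them. This is a contradiction. ∎

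For $A=\operatorname{Op}(a)$, let $\operatorname{WF}(A)\subset\tilde{\mathcal X}$ be the complement of the points near which $a$ satisfies the estimates of $S^{-N}$ for every $N$. As usual, $\operatorname{WF}(AB)\subset\operatorname{WF}(A)\cap\operatorname{WF}(B)$, and conjugation by $U(t)$ transports WF by the flow. An operator in $\Psi_c^k$ with empty wave front set lies in $\Psi_c^{-\infty}$.

A *cutoff* is an element of $\Psi_c^0$ with symbol in $[0,1]$. It equals one near $\Omega$ if $\operatorname{WF}(1-A)\cap\Omega=\emptyset$. Cutoffs and partitions of unity on $\tilde{\mathcal X}$ are built from smooth functions of $z$ and functions $b(q/\sqrt\hbar,p/\sqrt\hbar)$, where $b$ is constant near $0$ and homogeneous of degree zero at infinity. Elliptic parametrices are constructed in the standard way.

### 3.3 Normal symbols

We say that $A=\operatorname{Op}(a)$ has the *normal symbol* $a_z(Q,P)$ if
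$$a(z_\hbar+\sqrt\hbar\,\zeta)\to a_z(dq_z\zeta,\,dp_z\zeta)$$
locally uniformly in $\zeta$, whenever $K\ni z_\hbar\to z\in K\cap\mathcal X$. Let $A_z=\operatorname{Op}_1(a_z)$ be the Weyl quantisation on $L^2(\mathbb R)$ with Planck constant one.

The Moyal product is continuous under local convergence within bounded sets of symbols, and $dq_z,dp_z$ are canonically conjugate. Therefore $(AB)_z=A_zB_z$. The cutoffs built above have normal symbols, and $\Lambda_z=\Lambda_0$ does not depend on $z$.

Put $\phi_\tau(Q,P)=(e^\tau Q,e^{-\tau}P)$ and $V_\tau\psi(Q)=e^{-\tau/2}\psi(e^{-\tau}Q)$. By (3.1) and (3.3),
$$\big(U(-t)AU(t)\big)_z=V_\tau^*A_{\Phi^tz}V_\tau=\operatorname{Op}_1(a_{\Phi^tz}\circ\phi_\tau),\qquad\tau=\tau_t(z).\tag{3.4}$$

**Lemma 2.** *Let $A=\operatorname{Op}(a)\in\Psi_c^k$ have a normal symbol.*

*(i) If $k<0$, then $\limsup_{\hbar\to0}\|A\|\le\sup_z\|A_z\|$.*

*(ii) If $k<-2$ and $E'\to E$ as $\hbar\to0$, then $(2\pi\hbar)^{-1}\int a\,\delta(H-E')\,dz\to\int_{K_E}\operatorname{tr}A_z\,d\mu$.*

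*Proof.* (i) In the coherent state representation $A$ becomes an integral operator $\mathcal A$ on $L^2(\mathbb R^{2d})$ with the same norm. Its kernel is $O(\hbar^{-d}(1+|z-z'|/\sqrt\hbar)^{-N})$ for every $N$.

Let $\eta_c(z)=\eta((z-c)/L\sqrt\hbar)$, where $\eta$ is real, smooth, supported in the unit ball and satisfies $\int\eta^2=1$. By Schur's test, $(L\sqrt\hbar)^{-2d}\int\eta_c\mathcal A\eta_c\,dc$ differs from $\mathcal A$ by $O(1/L)$ in norm. So $\|A\|$ is at most $O(1/L)$ plus the largest norm of a compression of $\mathcal A$ to a ball of radius $L\sqrt\hbar$.

Follow a sequence of centres $c$ as $\hbar\to0$. If $m(c)\to\infty$, the compressions tend to zero. Otherwise a subsequence stays within $O(\sqrt\hbar)$ of $K$. After translation and rescaling, the compressions then converge to a compression of some $A_z\otimes1$, or to zero. Now let $L\to\infty$.

(ii) Near $K$, use $C^1$ coordinates consisting of $q$, $p$, $H$ and coordinates along $K_E$. The volume density is continuous, and on $K_E$ it equals $d\mu\,dH\,dq\,dp$. Substitute $(q,p)=\sqrt\hbar(Q,P)$, apply dominated convergence, and use $\operatorname{tr}A_z=(2\pi)^{-1}\iint a_z\,dQ\,dP$. ∎

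The same coordinates show that
$$\int m^{-3}\,\delta(H-E')\,dz=O(\hbar)\tag{3.5}$$
over compact subsets of $\mathcal X$, uniformly in $E'$.

The next lemma expresses the decay of the activated complex.

**Lemma 3.** *Let $A$ be a cutoff equal to one near $\mathcal K^s$, and let $\varepsilon>0$. For all sufficiently large $t$, and for $\hbar$ small depending on $t$,*
$$|U(t)u|_{-2}\le\varepsilon\big(|Au|_1+|u|_{-1}\big)+C_t|(\hat H-E)u|_{-2}.$$
*The same holds for $U(-t)$ with $\mathcal K^u$ in place of $\mathcal K^s$.*

*Proof.* By ellipticity we may assume $A=\operatorname{Op}(\varphi b)$. Here $\varphi(z)$ equals one near $K_E$, and $b(q/\sqrt\hbar,p/\sqrt\hbar)$ equals one in a cone around the $P$-axis, away from the origin. Put $A'=\operatorname{Op}(\varphi(1-b))$ and $\hat\varphi=\operatorname{Op}(\varphi)$, so that $u=Au+A'u+(1-\hat\varphi)u$.

The function $1-\varphi$ is the sum of a function compactly supported away from $\{H=E\}$ and a function vanishing near $K$. Hence
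$$|(1-\hat\varphi)u|_{-2}\le C|(\hat H-E)u|_{-2}+C\sqrt\hbar\,|u|_{-1},$$
which deals with the third term.

Let $\varphi_1\in C_c^\infty(\mathcal X)$ equal one near $\operatorname{supp}\varphi$. It remains to show that $\Lambda^{-2}U(t)\hat\varphi_1\Lambda^{-1}$ and $\Lambda^{-2}U(t)A'\Lambda$ have small norm. After multiplication by $U(-t)$ both lie in $\Psi_c^{-1}$. By Lemma 2(i), (3.4) and (B2), it suffices to prove
$$\|\Lambda_0^{-2}V_\tau\Lambda_0^{-1}\|\to0,\qquad\|\Lambda_0^{-2}V_\tau\operatorname{Op}_1(1-b)\Lambda_0\|\to0\qquad(\tau\to\infty).$$

The first limit holds because $\Lambda_0^{-1}$ is compact and $V_\tau\to0$ weakly. For the second, $Q^2$ is elliptic at infinity on the support of $1-b$. Division therefore gives $\operatorname{Op}_1(1-b)\Lambda_0=Q^2B_1+B_2$, with $B_1,B_2$ of order $-1$ in $(Q,P)$ and hence compact. The term with $B_2$ tends to zero as before. The term with $B_1$ is $O(e^{-2\tau})$, since $V_\tau Q^2=e^{-2\tau}Q^2V_\tau$ and $\Lambda_0^{-2}Q^2$ is bounded. ∎

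## 4 Scattering States in Phase Space

In this section we show that a state with no incoming wave in one channel is small on the trajectories coming from that channel. The estimates remain valid down to distance $\sqrt\hbar$ from $K$. We begin in the channels.

**Lemma 4.** *Let $u$ be a bounded solution of $\hat su=0$ in $x>X\ge x_0$, and let $\|u\|_*$ be its $L^2$ norm over $X<x<X+1$.*

*(i) For each $X'$ we have $\|u\|_{L^2(X<x<X')}\le C(\|u\|_*+|\alpha_p|)$.*

*(ii) If $\alpha_p=0$, then $u=O(\hbar^\infty)\|u\|_*$ microlocally on compact subsets of $\{x>X,\ \xi<0\}$.*

The proof is in Appendix A. This lemma and the next have counterparts in which the two channels are interchanged, and counterparts in which time is reversed and $\beta$ replaces $\alpha$. We use them without further comment.

Let $v_0$ bound the speed $|\dot x|$ on $\mathcal X$. Put $X_0=x_0+v_0+1$ and $X=X_0+v_0+1$. An operator in $\Psi_c^k$ is *inner* if its symbol is supported in $|x|<X_0$. Every element of $\Psi_c^{-\infty}$ is inner modulo a negligible operator.

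Let $\chi_0(x)$ equal one for $|x|\le X-1$ and vanish for $|x|\ge X$. Let $\chi(x)$ equal one for $|x|\le X+2$ and vanish for $|x|\ge X+3$.

For a bounded solution of $i\hat su=\chi_0w$, put $\tilde u=\chi u$. Then $i\hat s\tilde u=\chi_0w+w_e$, where $w_e=i[\hat s,\chi]u$ is supported in $X+2\le|x|\le X+3$. Lemma 4(i) and Duhamel's formula give
$$|w_e|_{-N}\le C\hbar^{N/2}(\|\tilde u\|+|\alpha|),\qquad\tilde u=U(t)\tilde u+\int_0^tU(t')(\chi_0w+w_e)\,dt'.\tag{4.1}$$

**Lemma 5.** *(i) Suppose $\alpha_r=0$, and let $A\in\Psi_c^0$ satisfy $\operatorname{WF}(A)\subset\mathcal R_-\cap\{|x|\le X+1\}$. Let $w=w_1+A_1w_2$, where $A_1\in\Psi_c^0$, $\operatorname{WF}(A_1)\cap W^s=\emptyset$, and the forward flow-out of $\operatorname{WF}(A_1)$ misses $\operatorname{WF}(A)$. Then for all $k>0$ and all $N$,*
$$|A\tilde u|_k\le C\mathcal E,\qquad\mathcal E=|w_1|_k+|w_2|_{-N}+|\tilde u|_{-N}+\hbar^N|\alpha| .$$

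*(ii) If $\alpha=0$, then $|\tilde u|_{-1}\le C(|w|_1+|\tilde u|_{-2})$.*

*Proof.* (i) Let $\mathcal O$ be the set of points of
$$\mathcal R_-\cap\big(\{|x|<X+2\}\cup\{x\xi<0\}\big)$$
whose backward orbit misses $\operatorname{WF}(A_1)$. This set is backward invariant, and it is open by Lemma 1. It contains $\operatorname{WF}(A)$ and $\mathcal K^s\cap\mathcal R_-$.

On $\mathcal O$ the source $w_e$ is microlocally negligible, by Lemma 4(ii). So (4.1) gives, for every $B\in\Psi_c^0$ with $\operatorname{WF}(B)\subset\mathcal O$ and every $t\ge0$,
$$|B\tilde u|_k\le|BU(t)\tilde u|_k+C_t\mathcal E.\tag{4.2}$$

Call a point of $\mathcal O$ *good* if $|B\tilde u|_k\le C\mathcal E$ for some cutoff $B$ equal to one near it. By a partition of unity it suffices to show that all points of $\mathcal O$ are good.

Points with $H\ne E$ are good by ellipticity. Points with $x<-X-3$ are good because $\tilde u$ vanishes there. By (4.2), a point is good if its backward orbit contains a good point. So all points off the boundary are good. Every boundary point of $\mathcal O$ over $K_E$ tends backwards to $\mathcal K^s\cap\mathcal R_-$, so only this set remains.

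Take a cutoff $B$ equal to one near $\mathcal K^s\cap\mathcal R_-$ and supported in a narrow cone within $\mathcal O$. Write
$$U(-t)\Lambda^kBU(t)=B_1\Lambda^kB+B_2,\qquad B_1=U(-t)\Lambda^kBU(t)\Lambda^{-k}B.\tag{4.3}$$
If $b$ is the symbol of $B$, then $B_1$ has symbol
$$b\,(b\circ\Phi^t)\,(m\circ\Phi^t/m)^k+O(m^{-2}),$$
and $\operatorname{WF}(B_2)\subset\Phi^{-t}\operatorname{WF}(B)\cap\operatorname{WF}(1-B)$.

First choose $t$ large, and then shrink the support of $B$ in $\varrho$. By (3.3), the symbol of $B_1$ is then at most $\frac14+O(1/m)$. Moreover $\Phi^{-t}$ maps the boundary points of $\operatorname{WF}(B)$ over $K_E$ into the region where $B$ equals one. So $\operatorname{WF}(B_2)$ consists of points already known to be good. Now (4.2) and (3.2) give
$$|B\tilde u|_k\le\tfrac12|B\tilde u|_k+C\mathcal E,$$
as required.

(ii) Repeat the argument with $k=-1$, $\mathcal E=|w|_1+|\tilde u|_{-2}$ and $\mathcal O=\{|x|<X+2\}\cup\{x\xi<0\}$. Points outside $W^u$ are good by the proof of (i). Points of $W^u$ with energy $E$ tend backwards to $\mathcal K^u$.

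Take $B$ equal to one near $\mathcal K^u$ and supported in $|q|>|p|$, with $t$ large and the support in $\varrho$ small. Then $\varrho\circ\Phi^t\ge4\varrho$ on the support of $B$, so $B_1$ in (4.3) satisfies (3.2). Also, $\Phi^{-t}$ maps the points of $\operatorname{WF}(B)\cap W^u$ with energy $E$ into the region where $B$ equals one. So $\operatorname{WF}(B_2)$ consists of good points, and $\mathcal K^u$ is good.

Together with ellipticity away from $\{H=E\}$, this bounds the part of $\tilde u$ in $|x|\le X+1$. Lemma 4(i) bounds the rest. ∎

Define $G=\chi\mathcal G\chi_0$, the map $J:\mathcal S\to L^2$ by $Ju=\chi u$, and $D=JJ^*$.

**Proposition 1.** *For small $\hbar$, $E$ is not an eigenvalue of $\hat H$, and*
$$\|\Lambda^{-1}G\Lambda^{-1}\|\le C,\qquad\|\Lambda^{-1}\hat s^jJ\|\le C_j\quad(j\ge0).\tag{4.4}$$
*Furthermore*
$$\lim_{t\to\infty}\limsup_{\hbar\to0}\|\Lambda^{-2}U(t)G\Lambda^{-1}\|=0.\tag{4.5}$$

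*Proof.* Let $\alpha=0$, and let $A$ be a narrow cutoff equal to one near $\mathcal K^s$. Lemma 5 gives
$$|\tilde u|_{-1}+|A\tilde u|_1\le C(|w|_1+|\tilde u|_{-2}).$$
Lemma 3 and (4.1) give, for fixed large $t$ and small $\hbar$,
$$|\tilde u|_{-2}\le\varepsilon(|A\tilde u|_1+|\tilde u|_{-1})+C_t|w|_1+C_t\sqrt\hbar\,|\tilde u|_{-1}.$$
Absorbing the small terms, we obtain
$$|\tilde u|_{-1}+|A\tilde u|_1\le C|w|_1 .$$
With $w=0$ and Lemma 4(i), this excludes eigenfunctions. It also bounds $G$, and a second application of Lemma 3 gives (4.5).

By (2.2), $\chi_0D\chi_0=\chi_0G+G^*\chi_0$, which bounds $\Lambda^{-1}\chi_0J$. Lemma 4(i) extends the bound to $\Lambda^{-1}J$. For $j\ge1$, $\hat s^jJ$ consists of semiclassical derivatives of the solutions on the support of $\chi'$. These are bounded by elliptic regularity and Lemma 4(i). ∎

We record three consequences of (4.1) and Lemma 4(ii). The operator $A$ is inner in the last two.
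$$\|\Lambda^{-2}(U(t)J-J)\|=O(\sqrt\hbar)\qquad\text{for fixed }t,\tag{4.6}$$
$$AU(t)J=AJ+O(\hbar^\infty)\qquad\text{for }|t|\le1,\tag{4.7}$$
$$AG=AU(t)G+A\int_0^tU(t')\chi_0\,dt'+O(\hbar^\infty)\qquad\text{for fixed }t\ge0.\tag{4.8}$$

## 5 A Local Weyl Law at Fixed Energy

Our aim here is to compute $\operatorname{Tr}(AD)$ with an error $o(\hbar^{2-d})$ and without any smoothing in the energy. We treat short times first.

**Lemma 6.** *For each compact subset of $\mathcal X$ there is $t_0\in(0,1]$ with the following property. If $a\in S^0$ is supported in that set and $\kappa\in C_c^\infty(-t_0,t_0)$ is even, then, uniformly for $|E'-E|\le\delta_0$,*
$$\operatorname{Tr}\Big(\operatorname{Op}(a)\!\int\!\kappa(t)e^{-it(\hat H-E')/\hbar}dt\Big)=(2\pi\hbar)^{1-d}\Big(\kappa(0)\!\int a\,\delta(H-E')\,dz+O(\hbar^{3/2})\Big).$$

The proof is in Appendix B. The next lemma makes precise that only $O(\hbar^{2-d})$ states lie within $\sqrt\hbar$ of $K$ and within $\hbar$ of the energy $E$.

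**Lemma 7.** *(i) Let $B\in\Psi_c^{-4}$, and let $\psi\in C_c^\infty(\mathcal X)$ be real and equal to one near the support of its symbol. If $|h(s)|\le(1+s^2)^{-1}$, then*
$$|\operatorname{Tr}(B\,h(\hat s))|\le C\hbar^{2-d}\|\Lambda^2B\Lambda^2\|\Big(\int_{K_E}\psi^2d\mu+o(1)\Big)+O(\hbar^\infty).$$

*(ii) Let $n\ge1$ and $B\in\Psi_c^{k-2n}$. Let $Y$ be an operator with values in $L^2$ such that $\|\Lambda^k\hat s^jY\|\le\varepsilon$ for $0\le j\le2n$. Then*
$$\|BY\|_{2/n}^{2/n}\le C\varepsilon^{2/n}\hbar^{2-d}.$$

*Proof.* (i) Put $B'=\Lambda^{-2}\hat\psi$. Modulo a negligible operator, $B=B'^*(\Lambda^2B\Lambda^2)B'$. So it suffices to estimate $\operatorname{Tr}(B'^*B'(1+\hat s^2)^{-1})$.

Choose $\rho\ge0$, positive on $[0,1]$, whose Fourier transform is even, smooth and supported in $(-t_0,t_0)$. Then
$$(1+s^2)^{-1}\le C\sum_{j\in\mathbb Z}(1+j^2)^{-1}\rho(s-j).$$
Apply Lemma 6 at the energies $E+\hbar j$. Those outside $[E-\delta_0,E+\delta_0]$ contribute $O(\hbar^\infty)$ in total. By (3.5), Lemma 2(ii) and dominated convergence in $j$, the claim follows.

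(ii) Let $\rho_1$ be the Fourier transform of an even smooth probability density supported in $[-1,1]$, and put $\rho_2(s)=(1-\rho_1(s))/s^2$. Both functions are $O((1+s^2)^{-1})$. Both have the form $\rho_i(\hat s)=\int_{-1}^1\kappa_i(t)U(t)\,dt$ with $\kappa_i$ bounded.

For $B'\in\Psi_c^{l-2}$, Egorov's theorem and part (i) give
$$\|B'\rho_i(\hat s)\Lambda^{-l}\|_2^2=\int\kappa_i(t)\operatorname{Tr}\Big(B'^*B'\,U(t)\Lambda^{-2l}U(-t)\cdot U(t)\rho_i(\hat s)\Big)dt=O(\hbar^{2-d}).\tag{5.1}$$

Expand $1=(\rho_1(\hat s)+\rho_2(\hat s)\hat s^2)^n$. Then $BY$ is a sum of terms
$$B\rho_{i_1}(\hat s)\cdots\rho_{i_n}(\hat s)\Lambda^{-k}\cdot\Lambda^k\hat s^{2j}Y .$$
Between consecutive factors $\rho_i(\hat s)$ insert $\Lambda^{-l}\Lambda^l$, for $l=k-2n+2,\dots,k-2$. At the same places insert a cutoff equal to one on the flow-out of the support of $B$ for $|t|\le n$, which costs a negligible error. This produces $n$ factors of the form (5.1). Hölder's inequality for Schatten norms completes the proof. ∎

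Fix $\chi_1\in C_c^\infty([0,\infty))$ equal to one near $0$. For $R\ge1$ put $\chi_R=\chi_1(\varrho/R\sqrt\hbar)$. The family $R(1-\chi_R)$ is bounded in $S^1$.

**Proposition 2.** *Let $A=\operatorname{Op}(a)\in\Psi_c^0$ be inner, with $\operatorname{WF}(A)$ disjoint from $W^s\cup W^u$. Then*
$$\Delta(A):=\operatorname{Tr}(AD)-(2\pi\hbar)^{1-d}\int a\,\delta(H-E)\,dz$$
*is $O(\hbar^{2-d})$. If (C) holds, it is $o(\hbar^{2-d})$.*

*Proof.* By (2.2), for inner $B$,
$$\operatorname{Tr}(BD)=\operatorname{Tr}(BG)+\overline{\operatorname{Tr}(B^*G)}+O(\hbar^\infty).$$
Average (4.8) over $t$ with a smooth probability density of compact support in $(0,\infty)$. Let $\bar U$ be the corresponding average of $U(t)$. We obtain
$$\operatorname{Tr}(BD)=\operatorname{Tr}\Big(B\!\int\!\kappa(t)U(t)\,dt\Big)+\operatorname{Tr}(B\bar UG)+\overline{\operatorname{Tr}(B^*\bar UG)}+O(\hbar^\infty),\tag{5.2}$$
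where $\kappa(t)$ is the mass of the density above $|t|$. We split $a=a(1-\chi_R)+a\chi_R$ and treat the two parts in turn.

*The part far from $K$.* We claim that
$$\limsup_{\hbar\to0}\hbar^{d-2}\big|\Delta\big(\operatorname{Op}(a(1-\chi_R))\big)\big|\le C/R.\tag{5.3}$$
By Lemma 1, no point outside $W^s\cup W^u$ is periodic, and each has a neighbourhood that never returns to itself at times $t\ge t_0/2$. After a partition of unity we may therefore assume that there is a cutoff $A_1$, equal to one near $\operatorname{WF}(A)$, whose wave front set avoids $W^s\cup W^u$ and has this no-return property.

Let $B$ be a smooth average of $U(-t)\operatorname{Op}(Ra(1-\chi_R))U(t)$ over times so small that $A_1$ equals one near $\operatorname{WF}(B)$. By (3.1), (3.5) and (4.7), the averaging changes $\Delta$ by $O(\hbar^{5/2-d})$. The operator $B$ and its iterated commutators with $\hat s$ are bounded in $\Psi_c^1$, uniformly in $R$.

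Use (5.2) with a density supported in $(t_0/2,t_0)$. Lemma 6 evaluates the first term. For the second, write
$$\operatorname{Tr}(B\bar UG)=\operatorname{Tr}(\Lambda Y)+\operatorname{Tr}\big(\Lambda(1-A_1)B\cdot\bar UG\Lambda^{-1}\big),\qquad Y=B\bar UGA_1\Lambda^{-1}.$$
A power of $\hat s$ applied to $Y$ produces commutators of $B$ and derivatives of the density. For $t\ge t_0/2$, the forward flow-out of $\operatorname{WF}(A_1)$ misses $\Phi^{-t}\operatorname{WF}(B)$. Lemma 5(i) with $w_1=0$, together with (4.4), thus gives $\|\Lambda^5\hat s^jY\|\le C_j$. Lemma 7(ii) with $n=2$ now gives $\|\Lambda Y\|_1=O(\hbar^{2-d})$.

In the other trace, $\Lambda(1-A_1)B\in\Psi_c^{-\infty}$ and $\|\Lambda^{-1}\hat s^j\bar UG\Lambda^{-1}\|\le C_j$. So Lemma 7(ii) gives the same bound. The term with $B^*$ is treated identically. These bounds are uniform in $R$, which proves (5.3).

*The part near $K$.* For fixed $R$, the operator $B=\operatorname{Op}(a\chi_R)$ lies in $\Psi_c^{-\infty}$. Use (5.2) with a fixed density translated by a large time. By (4.5) and Lemma 7(ii), applied to $\bar UG\Lambda^{-1}$ with $k=-2$, the last two traces are at most $\varepsilon\hbar^{2-d}$, with $\varepsilon$ as small as we wish.

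Split $\kappa$ into a part covered by Lemma 6 and a part $\kappa'\in C_c^\infty(\mathbb R\setminus0)$. By Lemma 7(i),
$$\operatorname{Tr}\Big(B\int\kappa'(t)U(t)\,dt\Big)\tag{5.4}$$
is $O(\hbar^{2-d})$. This proves the first assertion.

Now assume (C). The points of $K_E$ with a period in $\operatorname{supp}\kappa'$ form a compact null set. Take a smooth partition of unity near $K_E$ in which one function is supported in a neighbourhood of this set of small $\mu$-measure. Choose each of the other functions so that its support is disjoint from its image under $\Phi^t$ for all $t\in\operatorname{supp}\kappa'$.

The first function contributes an arbitrarily small multiple of $\hbar^{2-d}$ to (5.4), by Lemma 7(i). The others contribute $O(\hbar^\infty)$, by Egorov's theorem. So does the complement of a neighbourhood of $K_E$, because $B$ is negligible off $K$ and $\int\kappa'U\,dt$ is microlocally negligible off $\{H=E\}$.

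Hence $\Delta(B)=o(\hbar^{2-d})$. Letting $R\to\infty$ in (5.3) finishes the proof. ∎

## 6 The Flux Operator and the Transmission Eigenvalues

We now express the moments of $\hat T$ through a flux operator, localise them at the NHIM, and evaluate them in the saddle plane.

### 6.1 The flux operator

Let $\vartheta(Q,P)$ be real, smooth, constant near $0$ and homogeneous of degree zero at infinity. At infinity, let it equal one near the positive $Q$-axis and the negative $P$-axis, and zero near the other two half-axes.

Choose a real symbol $\theta$ such that $\theta-\theta_0\in S^0$ has compact support in $\mathcal X\cap\{|x|\le x_0\}$. For $|H-E|\le\delta_0/2$ we require:

- $\theta=\vartheta(q/\sqrt\hbar,p/\sqrt\hbar)$ near $K$;
- $\theta=1$ microlocally near $(W^u\cap\mathcal P_+)\cup(W^s\cap\mathcal P_-)$;
- $\theta=0$ microlocally near $(W^u\cap\mathcal R_+)\cup(W^s\cap\mathcal R_-)$.

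These two sets are closed and disjoint. The first misses $x\le-x_0$ and the second misses $x\ge x_0$. So $\theta$ is obtained by a partition of unity.

Let $\varphi\in C_c^\infty(\{|H-E|<\delta_0/2\})$ be real and equal to one near $\{H=E,\ |x|\le X+3\}$. Then $\hat\varphi J=J+O(\hbar^\infty)$. Define
$$F=\hat\varphi\big(U(-1)\hat\theta U(1)-\hat\theta\big)\hat\varphi .$$
This is an inner self-adjoint element of $\Psi_c^0$, and $\operatorname{WF}(F)$ avoids $W^s\cup W^u$. For the rest of this section $a$ denotes its real symbol. Near $\{H=E\}$,
$$a-(\theta\circ\Phi^1-\theta)\in\sqrt\hbar\,S^{-3},$$
and the normal symbol on $K_E$ is $a_z=\vartheta\circ\phi_{\tau_1(z)}-\vartheta$.

By (4.7), the part $\theta-\theta_0$ contributes $O(\hbar^\infty)$ to $J^*FJ$. The part $\theta_0$ contributes the current $\langle u,i[\hat s,\theta_0]u\rangle=|\beta_p|^2-|\alpha_p|^2$, again up to $O(\hbar^\infty)$. Hence
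$$J^*FJ=\Pi_++\Pi_--1+O(\hbar^\infty).\tag{6.1}$$
In the same way, the invariance of $\mathcal R_-$ and of the Liouville measure, together with (3.5), turns (2.1) into
$$f(E)=\int_{\mathcal R_-}a\,\delta(H-E)\,dz+O(\hbar^{3/2}).\tag{6.2}$$

Call an operator $Y$ *thin* if $\|Y\|\le C$ and $\|Y\|_\gamma^\gamma\le C_\gamma\hbar^{2-d}$ for every $\gamma>0$.

**Lemma 8.** *If $B\in\Psi_c^{-\infty}$, then $BJ$ is thin. Let $A\in\Psi_c^k$ be inner. Then $AJ(1-\Pi_-)$, $AJ\Pi_-$, $AJ(1-\Pi_+)$ or $AJ\Pi_+$ is thin if $\operatorname{WF}(A)$ lies in $\mathcal R_-$, $\mathcal P_-$, $\mathcal P_+$ or $\mathcal R_+$, respectively.*

*Proof.* Lemma 7(ii) and (4.4) give
$$\|\Lambda^{-2n-1}J\|_{2/n}^{2/n}=O(\hbar^{2-d})\qquad\text{for every }n.$$
This proves the first claim.

If $\Pi_-u=0$ and $\operatorname{WF}(A)\subset\mathcal R_-$, Lemma 5(i) gives $\|AJu\|\le C(|Ju|_{-N}+\hbar^N\|u\|_{\mathcal S})$. By the min-max principle, each singular value of $AJ(1-\Pi_-)$ is at most a constant times the corresponding singular value of $\Lambda^{-N}J$, plus $O(\hbar^N)$. Since $N$ is arbitrary and $\dim\mathcal S=O(\hbar^{1-d})$, the operator is thin. The other three cases follow by symmetry. ∎

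Let $b_r$ be a cutoff symbol that equals one near $\operatorname{WF}(F)\cap\mathcal R_-$ and vanishes microlocally near $\operatorname{WF}(F)\cap\mathcal P_-$. Write $F=F^R+F_r^R+F_p^R$, with symbols
$$a\chi_R,\qquad ab_r(1-\chi_R),\qquad a(1-b_r)(1-\chi_R).$$
The operators $RF_r^R$ and $RF_p^R$ are bounded in $\Psi_c^1$, and the bounds of Lemma 8 hold for them uniformly in $R$.

Factor $J^*F_p^RJ\Pi_-=(\Lambda^{-1}J)^*\,\Lambda F_p^RJ\Pi_-$, and treat $F_r^R$ likewise after taking the adjoint. We find that $J^*F_p^RJ\Pi_-$ and $(1-\Pi_-)J^*F_r^RJ$ are thin, with
$$\|J^*F_p^RJ\Pi_-\|_1+\|(1-\Pi_-)J^*F_r^RJ\|_1\le CR^{-1}\hbar^{2-d}.\tag{6.3}$$

By (6.1), the operator $Z=(1-\Pi_-)\Pi_+\Pi_-$ equals $(1-\Pi_-)J^*FJ\Pi_-$ up to $O(\hbar^\infty)$. So $Z$ is thin. Since $Z^*Z=\hat T(1-\hat T)$, we obtain
$$\sum_n\big(T_n(1-T_n)\big)^\gamma\le C_\gamma\hbar^{2-d}\qquad\text{for every }\gamma>0.\tag{6.4}$$

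### 6.2 Reduction to the saddle plane

On $L^2(\mathbb R)$ let $\pi_+=1_{Q>0}$ and $\pi_-=1_{P>0}$. The next proposition shows that these projections describe the exact ones near the NHIM.

**Proposition 3.** *Assume (C). Let $B\in\Psi_c^{-\infty}$ have a normal symbol, and let $\mathcal W$ be a polynomial in two noncommuting variables. Then*
$$(2\pi\hbar)^{d-2}\operatorname{Tr}\big(BJ\,\mathcal W(\Pi_+,\Pi_-)J^*\big)\to\int_{K_E}\operatorname{tr}\big(B_z\mathcal W(\pi_+,\pi_-)\big)\,d\mu .$$

*Proof.* Put $\Theta_t=U(-t)\hat\theta\hat\varphi\,U(t)$. We first show that
$$\lim_{t\to\infty}\limsup_{\hbar\to0}\Big(\|\Lambda^{-2}(J\Pi_+-\Theta_tJ)\|+\|\Lambda^{-2}(J\Pi_--(1-\Theta_{-t})J)\|\Big)=0.\tag{6.5}$$
Consider
$$Y=J\Pi_+-\hat\theta\hat\varphi J=(1-\hat\theta\hat\varphi)J\Pi_+-\hat\theta\hat\varphi J(1-\Pi_+).$$
Let $A$ be a narrow cutoff equal to one near $\mathcal K^u$. Then $\operatorname{WF}(A(1-\hat\theta\hat\varphi))\subset\mathcal R_+$ and $\operatorname{WF}(A\hat\theta\hat\varphi)\subset\mathcal P_+$. So $\Lambda AY$ is bounded, by Lemma 8.

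By (4.4) and $[\hat H,\hat\theta\hat\varphi]\in\sqrt\hbar\,\Psi_c^{-1}$, the operator $\Lambda^{-1}Y$ is bounded and $\Lambda^{-2}(\hat H-E)Y=O(\sqrt\hbar)$. Lemma 3 therefore makes $\Lambda^{-2}U(-t)Y$ small. With (4.6), this gives the first half of (6.5). The second half follows by time reversal.

We now use induction on the length of a monomial $\mathcal W$. For $\mathcal W=1$ the claim follows from Proposition 2 and Lemma 2(ii).

Let $\mathcal W=\Pi_+\mathcal W'$. Lemma 8 gives $\|J^*B\Lambda^2\|_1=O(\hbar^{2-d})$. By (6.5), replacing $J\Pi_+$ by $\Theta_tJ$ thus changes the normalised trace by an amount that is small for large $t$. The induction hypothesis applies to $B\Theta_t$ and $\mathcal W'$.

For $z\in K_E$ we have $(\Theta_t)_z=\operatorname{Op}_1(\vartheta\circ\phi_{\tau_t(z)})$. These operators are unitarily equivalent to each other, and their symbols converge boundedly to $1_{Q>0}$ as $t\to\infty$. So they converge weakly to $\pi_+$. Since $B_z$ is of trace class, uniformly in $z$, we may pass to the limit.

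The case $\mathcal W=\Pi_-\mathcal W'$ is the same, because $1-(\Theta_{-t})_z\to\pi_-$ weakly. ∎

It remains to compute one trace in the saddle plane. For $j\ge0$ put
$$\mathcal W_j(\pi_+,\pi_-)=(1-\pi_-)\pi_+\pi_-(\pi_-\pi_+\pi_-)^j .$$
In the saddle plane we write $\chi_R$ for $\chi_1(|(Q,P)|/R)$.

**Lemma 9.** *Let $B_R=\operatorname{Op}_1\big(\chi_R(\vartheta\circ\phi_\tau-\vartheta)\big)$. Then*
$$\lim_{R\to\infty}\operatorname{tr}\big(B_R\mathcal W_j(\pi_+,\pi_-)\big)=\frac\tau{4\pi^2}\int_0^1T^j\,dT,$$
*and the traces are uniformly bounded for bounded $\tau$.*

*Proof.* The Mellin transform decomposes $L^2(\mathbb R)$ into two-dimensional fibres indexed by $I\in\mathbb R$, with orthonormal bases $(2\pi)^{-1/2}Q_\pm^{-1/2+iI}$. In each fibre $\pi_\pm$ are projections of rank one, and
$$\operatorname{tr}_{\mathbb C^2}\pi_+\pi_-=\mathcal T(I):=(1+e^{-2\pi I})^{-1}.$$
This is the transmission coefficient of the parabolic barrier [5], [1, Sec. 5.3].

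If $\psi$ lies in a fibre and $\check\psi$ is its momentum representation, then
$$|\psi(Q)|^2=\frac{\|\pi_+\psi\|^2}{2\pi Q}\quad(Q>0),\qquad|\check\psi(P)|^2=\frac{\|(1-\pi_-)\psi\|^2}{2\pi|P|}\quad(P<0).$$
Dilations change $\psi$ only by a phase. Hence
$$\langle\psi,B_R\psi\rangle=\big\langle\psi,\operatorname{Op}_1\big(\vartheta\,(\chi_R\circ\phi_{-\tau}-\chi_R)\big)\psi\big\rangle .$$
For large $R$ the last symbol is $c(Q/R,P/R)$ with a fixed $c\in C_c^\infty(\mathbb R^2\setminus0)$.

Split $c$ into a part supported in $Q\ne0$ and a part supported in $P\ne0$. Rescale the first in the position representation and the second in the momentum representation. Each becomes a Weyl operator with Planck constant $R^{-2}$, acting on the same homogeneous function up to a phase. Its kernel is an approximate identity, and $|\psi|\le C|Q|^{-1/2}$, $|\check\psi|\le C|P|^{-1/2}$. So the matrix elements are bounded uniformly in $I$ and $R$, and they converge to
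$$\int c(Q,0)|\psi(Q)|^2dQ+\int c(0,P)|\check\psi(P)|^2dP .$$

Now $\int_0^\infty(\chi_1(e^{-\tau}s)-\chi_1(s))\,ds/s=\tau$. By the choice of $\vartheta$, the limit is therefore
$$\frac\tau{2\pi}\big(\|\pi_+\psi\|^2-\|(1-\pi_-)\psi\|^2\big)=\frac\tau{2\pi}\langle\psi,(\pi_++\pi_--1)\psi\rangle .$$

In each fibre, $\mathcal W_j$ has norm at most $\sqrt{\mathcal T(1-\mathcal T)}$, which is integrable in $I$. Dominated convergence gives the limit
$$\frac\tau{2\pi}\int\mathcal T^{j+1}(1-\mathcal T)\,dI .$$
The claim follows from $d\mathcal T=2\pi\mathcal T(1-\mathcal T)\,dI$. ∎

### 6.3 Proof of Theorem 1

Write $g(T)=g(1)T+g_0(T)$. We treat the two summands separately.

*The partially open channels.* The bound $\sum g_0(T_n)=O(\hbar^{2-d})$ follows from (6.4). Now assume (C). By (6.1) and (6.3), with $\mathcal W_j=\mathcal W_j(\Pi_+,\Pi_-)$,
$$\sum_nT_n^{j+1}(1-T_n)=\operatorname{Tr}\big((\Pi_++\Pi_--1)\mathcal W_j\big)=\operatorname{Tr}(F^RJ\mathcal W_jJ^*)+O(R^{-1}\hbar^{2-d}).$$
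Let $\hbar\to0$ using Proposition 3, and then let $R\to\infty$ using Lemma 9. All moments of the positive measures
$$(2\pi\hbar)^{d-2}\sum_nT_n(1-T_n)\,\delta_{T_n}$$
converge to those of $(4\pi^2)^{-1}\mathcal L(E)\,dT$ on $[0,1]$. So these measures converge weakly.

This proves (b) for Riemann integrable $g_0$ vanishing near $0$ and $1$. For general $g_0$, apply (6.4) with exponent $\gamma/2$. It shows that the eigenvalues with $T_n(1-T_n)<\varepsilon$ contribute $O(\varepsilon^{\gamma/2}\hbar^{2-d})$, and we let $\varepsilon\to0$.

*The cumulative reaction probability.* By (6.1) and (6.3),
$$N(E)=\operatorname{Tr}(F^RJ\Pi_-J^*)+\operatorname{Tr}(F_r^RD)+O(R^{-1}\hbar^{2-d}).\tag{6.6}$$
We have $a(1_{\mathcal R_-}-b_r)=O(m^{-\infty})$. So (6.2) and (3.5) give the classical counterpart
$$f(E)=\int_{\mathcal R_-}a\chi_R\,\delta(H-E)\,dz+\int ab_r(1-\chi_R)\,\delta(H-E)\,dz+O(R^{-1}\hbar+\hbar^{3/2}).\tag{6.7}$$

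Multiply (6.7) by $(2\pi\hbar)^{1-d}$ and compare with (6.6). For fixed $R$ both first terms are $O(\hbar^{2-d})$, by Lemma 8 and (3.5). The second terms differ by $\Delta(F_r^R)=O(\hbar^{2-d})$, by Proposition 2. This completes (a).

Under (C) the second terms differ by $o(\hbar^{2-d})$. Divide the first terms by $(2\pi\hbar)^{2-d}$. They then have the same limit
$$\int_{K_E}\frac1{2\pi}\iint_{P>0}a_z\,\chi_R\,dQ\,dP\;d\mu .$$
For (6.6) this follows from Proposition 3, since the Weyl symbol of $\pi_-$ is $1_{P>0}$. For (6.7) it follows from (B3) and the proof of Lemma 2(ii). Letting $R\to\infty$ gives $N(E)=N_{\rm Weyl}(E)+o(\hbar^{2-d})$, which completes (b).

*The energy average.* All estimates above hold, with the same constants, if the quantum energy is any $E'$ that tends to $E$ as $\hbar\to0$. Condition (C) entered only in showing that (5.4) is $o(\hbar^{2-d})$.

At $E'=E+L\hbar\sigma$, the function $\kappa'(t)$ in (5.4) acquires the factor $e^{iL\sigma t}$. Averaging over $\sigma$ replaces this factor by $\int\omega(\sigma)e^{iL\sigma t}d\sigma$, which is $O(L^{-1})$ in $C^2(\operatorname{supp}\kappa')$. By Lemma 7(i), the average of (5.4) is $O(L^{-1}\hbar^{2-d})$.

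For a prescribed accuracy, the argument for $g_0$ uses only finitely many terms (5.4), and they are chosen independently of $L$. This proves (c). ∎

## 7 Examples

### 7.1 Energies above a saddle

Let $H$ satisfy (A) and have a saddle-centre-$\cdots$-centre equilibrium at energy $E_0$, with positive bath frequencies. Suppose that the equilibrium is the only bounded trajectory at that energy, as in the discussion of resonances in [1]. Suppose also that its stable and unstable branches connect to the two channels as in the normal form.

For $E$ slightly above $E_0$, all bounded trajectories stay near the equilibrium, so they fill the level sets of its centre manifold. This manifold satisfies (B1)–(B3). Theorem 1 therefore applies to the exact S-matrix, whether or not the frequencies are resonant.

It shows that the numbers $(2\pi)^{-1}\log(T_n/(1-T_n))$ have the constant asymptotic density $(2\pi\hbar)^{2-d}\mathcal L(E)/2\pi$, in the sense of (b) or (c). In the normal form (1.1) these numbers are the $I_n/\hbar$.

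### 7.2 An arbitrary activated complex

Let $H=\frac12(\xi^2+|\eta|^2)+V(x,y)$ satisfy (A). In the region $V<E+4\delta_0$, assume
$$x\,\partial_xV<0\quad(x\ne0),\qquad\partial_x^2V(0,y)<0 .$$
Then $\frac d{dt}(x\xi)=\xi^2-x\partial_xV$ is positive off the invariant plane $x=\xi=0$. So this plane contains all bounded trajectories.

The normal variational equation is $\ddot x=-\partial_x^2V(0,y(t))\,x$. Along it, the quadratic form $x\xi$ has a uniformly positive definite derivative. This gives (B2), with $e^u$ in the cone $x\xi>0$ and $e^s$ in the cone $x\xi<0$. Points in the first cone escape without changing the sign of $x$, and so do points in the second cone in backward time. With (3.3), this gives (B3).

Theorem 1 therefore holds at every regular value $E$ of
$$H_K=\tfrac12|\eta|^2+V(0,y)$$
in the range covered by these assumptions, and $f(E)=\operatorname{vol}\{H_K\le E\}$. The well $V(0,y)$ is arbitrary. Its dynamics may be chaotic, with Lyapunov exponents larger than the normal one. Condition (C) holds, for instance, if $d\ge3$ and $K_E$ carries only countably many periodic orbits.

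### 7.3 Noise, entropy and counting statistics

Assume (C), and put $c_\hbar=(2\pi\hbar)^{2-d}\mathcal L(E)/4\pi^2$. Up to errors $o(\hbar^{2-d})$, Theorem 1(b) gives, for $0<T'<T''<1$ and $\sigma\in\mathbb R$,
$$\#\{n:T'\le T_n\le T''\}=c_\hbar\log\frac{T''(1-T')}{T'(1-T'')},$$
$$\sum_nT_n(1-T_n)=c_\hbar,$$
$$-\sum_n\big[T_n\log T_n+(1-T_n)\log(1-T_n)\big]=\frac{\pi^2}3\,c_\hbar,$$
$$\sum_n\log\big(1+(e^\sigma-1)T_n\big)=\sigma N_{\rm Weyl}(E)+\tfrac12c_\hbar\sigma^2 .$$

For a point contact, the last three sums are the shot noise, the entanglement entropy production and the cumulant generating function of the transmitted charge [24]. The counting statistics are Gaussian to this order, and the Fano factor is
$$\frac{\sum_nT_n(1-T_n)}{\sum_nT_n}=\frac{\hbar\,\mathcal L(E)}{2\pi f(E)}\,(1+o(1)).$$
The formula for the noise also shows that the order of the remainder in Theorem 1(a) is attained.

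For $d=2$ the NHIM consists of periodic orbits, so (C) fails and only (a) and (c) apply. This agrees with the integer steps of $N(E)$ found for the Eckart–Morse system in [1].

## 8 Conclusions and Outlook

Two classical quantities govern the exact quantum reaction through a NHIM. The flux gives the number of open channels. The integrated normal Lyapunov exponent gives the number of partially open channels, and their distribution is that of a parabolic barrier. Both statements hold without integrability or a normal form, at every energy for which (A) and (B1)–(B3) hold.

Theorem 1 concerns the distribution of the $T_n$. It does not give individual eigenvalues, higher corrections in $\hbar$ or exponentially small tunnelling probabilities. Close to a nonresonant saddle, the normal form of [1] makes finer predictions. We have also assumed separable channels, which enter through Sec. 2.2 and Lemma 4.

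Two questions remain. One is to find the oscillating term that replaces the constant in (b) when (C) fails. The other is to describe the transmission eigenvalues once the NHIM has lost its normal hyperbolicity.

## Appendix A: Proof of Lemma 4

(i) Let $u_c$ be the spectral component of $u$ with $\hat H_+>E$. Since $v>0$, the function $\|u_c(x,\cdot)\|^2$ is convex. It is bounded, so it is nonincreasing, and (i) holds for $u_c$.

For an open mode $u_n(x)$ put
$$\mathcal E_n=\tfrac12|\hbar u_n'|^2+(E-\epsilon_n-v)|u_n|^2 .$$
Then $\mathcal E_n'=|v'|\,|u_n|^2$ and $\mathcal E_n(\infty)=k_n(|\alpha_n|^2+|\beta_n|^2)$. Conservation of the current gives $|\beta_n|^2=|\alpha_n|^2+\operatorname{Im}(\bar u_n\hbar u_n')$. Hence
$$\int_x^\infty|v'|\,|u_n|^2\le C\big(|\alpha_n|^2+|u_n(x)|^2+|\hbar u_n'(x)|^2\big),$$
uniformly in $n$.

Average this over $X<x<X+1$. Since $|\hbar^2u_n''|\le C|u_n|$, the $L^2$ norm of $\hbar u_n'$ on that interval is bounded by a constant times that of $u_n$. Summing over $n$ and using $v'\ne0$ gives (i).

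(ii) Points with $H\ne E$ are elliptic. Consider a point $(x_1,y_1,\xi_1,\eta_1)$ of energy $E$ with $x_1>X$ and $\xi_1<0$. By the functional calculus for $\hat H_+$, only modes with $\epsilon_n$ close to $E-v(x_1)-\xi_1^2/2$ contribute there, modulo $O(\hbar^\infty)$.

For these modes, $E-\epsilon_n-v\ge c>0$ on a half-line $[x_1-c,\infty)$. The outgoing solution therefore has a WKB expansion to all orders, uniformly on this half-line [25, Ch. 10], with positive momentum. So it is $O(\hbar^\infty)$ microlocally in $\xi<0$, relative to its local norm. That norm is bounded by (i). ∎

## Appendix B: Proof of Lemma 6

For small $|t|$, the Weyl symbol of $e^{-it\hat H/\hbar}$ has the form
$$b(t,z;\hbar)\,e^{-iS(t,z)/\hbar}$$
on compact sets, modulo $O(\hbar^\infty)$. Here $b$ is bounded with all derivatives, and $S$ is real and odd in $t$, with $S=tH+O(t^3)$. This standard form follows by stationary phase from the short time parametrix [23, Ch. 10]; see also [26]. At $t=0$ the symbol equals $1$ and its time derivative equals $-iH/\hbar$. Hence $b(0,z)=1$ and $\partial_tb(0,z)=0$.

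Write $S-tE'=te$, so that $e=H-E'+O(t^2)$. Since $dH\ne0$ on $\mathcal X$, a partition of unity lets us use $e$ as one coordinate, with $\zeta$ denoting the others. The trace becomes
$$(2\pi\hbar)^{-d}\int d\zeta\iint e^{-ite/\hbar}c(t,e,\zeta)\,dt\,de ,$$
where $c$ is the product of $\kappa$, $b$, $a(z(t,e,\zeta))$ and a Jacobian. The time derivatives of $z$ and of the Jacobian are $O(t)$.

For $|t|\ge\hbar^{1/4}$, each integration by parts in $e$ gains $\hbar/(|t|\sqrt\hbar)\le\hbar^{1/4}$. So we may cut off smoothly to $|t|\le2\hbar^{1/4}$. There
$$|\partial_t^i\partial_e^lc|\le C\hbar^{-i/4-l/2}.$$
The stationary phase expansion of the inner integral,
$$2\pi\hbar\sum_l\frac{(-i\hbar)^l}{l!}\,\partial_t^l\partial_e^lc(0,0,\zeta),$$
is therefore asymptotic in powers of $\hbar^{1/4}$.

The term $l=0$ gives the main term. The term $l=1$ vanishes, because $\partial_tc=0$ at $t=0$.

At $t=0$, the operator $\partial_t^l$ places at most $l/2$ derivatives on $a$. So each term with $l\ge2$ is
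$$O\big((\hbar r^{-3/2})^l\big)=O(\hbar^2r^{-3})=O(\sqrt\hbar\,m^{-3}).$$
By (3.5), its integral over $\zeta$ is $O(\hbar^{3/2})$. ∎
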